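\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\logit}{logit}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{On recovering conditional parameters from the marginal model in logistic regression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A basic question about a system of logistic regressions is how much of it can be learnt when only the treatment and the response are recorded. We answer it for a continuous treatment, an unknown number of unobserved binary mediators, and arbitrary bounded confounding among the mediators and the response. If the slopes of the treatment satisfy no linear relation with integer coefficients, as is true for almost all their values, the marginal regression curve determines the direct and indirect effects. When the mediators act additively, it also determines their number, the Directed Acyclic Graph, every conditional coefficient and the joint distribution of the confounding terms. Thus the logistic version of Cochran's formula, unlike the linear one, can be inverted. Identification fails for every other vector of nonzero slopes, and it fails if bounded confounding is relaxed to exponential tails. With $k$ mediators and $n$ observations, the minimax error in estimating the effects is $\exp\{-(\log n)^{1/(2k+1)+o(1)}\}$ for almost all slopes, whether or not the mediators are observed.
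\end{abstract}

\section{Introduction}

This paper studies the passage from marginal to conditional parameters in logistic regression. \citet{SD2019} expressed the marginal effect of a treatment $X$ on a binary response $Y$ through the parameters of the models that include a binary mediator $W$. Their aims were to measure how much of an effect is mediated and how far a coefficient is distorted when a variable is omitted. If the variable has not been measured, the formula has to be read backwards, since only its marginal side can be estimated. In linear regression this is impossible, because all the conditional coefficients merge into one slope. For logistic regression the same obstacle is usually taken for granted, and one turns to bounds or to sensitivity analysis. We determine when the obstacle is really there.

We begin with one mediator. The model is that of \citet{SD2019}, interaction included, with the two intercepts replaced by a bounded random vector of unknown distribution. This allows for unmeasured confounding of $W$ and $Y$. For almost all slopes, the curve $x\mapsto P(Y=1\mid X=x)$ on any interval determines the four regression coefficients and the distribution of that vector.

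We then pass to any number of mediators, generated along a Directed Acyclic Graph (DAG), without interactions between treatment and mediators. The marginal curve determines what would happen if a different value of $X$ were sent along each arrow leaving $X$, and in additive systems it determines the whole data-generating process. The condition on the slopes is necessary as well as sufficient. Identification of this kind rests on the form of the model, so it is important to know how much information it carries. We therefore also find the exact exponent in the minimax rate of estimation.

Extensions of the formula of \citet{Cochran1938} have gone from the conditional to the marginal model. \citet{Raggi2023} treat several binary mediators, \citet{Gasparin2023} continuous ones, and \citet{Lupparelli2018} relative risks. Under unmeasured confounding, direct and indirect effects have been bounded \citep{DingVdW2016} or identified through proxies \citep{Dukes2023,Bai2026}, with the mediators observed. Finite mixtures of logistic regressions with constant weights are identified under conditions given by \citet{FollmannLambert1991}, \citet{Auder2018} and \citet{Li2026}. Nonparametric heterogeneity is handled by \citet{Fox2012} with as many continuous regressors as random coefficients, and by \citet{VytlacilYildiz2007} with regressors that move two equations separately. Here the mixing weights depend on $X$, and one regressor has to identify a distribution of arbitrary dimension.

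The closest result in spirit is that of \citet{Fefferman1994}, who recovered a deterministic sigmoid network from its output. The idea of combining analytic continuation with an arithmetic condition on the weights is taken from that work. Our study of rates is related to inequalities for polynomials on exponential curves \citep{ComanPoletsky2010,KadyrovLawrence2014}. In $k+1$ variables these have exponent $k+1$. The functions that occur here are not polynomials, and the exponent turns out to be $2k+1$.

\section{Theory}

Let $Y$ and $W$ be binary and $X$ continuous. Let $U=(U_0,U_1)$ be a bounded random vector, independent of $X$, whose distribution is otherwise arbitrary. We postulate
\begin{align}
\logit P(Y=1\mid X=x,W=w,U)&=U_0+\beta_xx+\beta_ww+\beta_{xw}xw,\label{eq:y}\\
\logit P(W=1\mid X=x,U)&=U_1+\gamma_xx.\label{eq:w}
\end{align}
The model of \citet{SD2019} corresponds to a constant $U$. The labels of an unobserved variable are arbitrary, so we code $W$ to have $\gamma_x\ge0$. We call
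\[
p(x)=P(Y=1\mid X=x)
\]
the \emph{marginal curve}. Intervals always have positive length.

Real numbers are \emph{rationally independent} if no nontrivial combination of them with integer coefficients is zero. This excludes countably many hyperplanes, a set of Lebesgue measure zero. We call the system \eqref{eq:y}--\eqref{eq:w} \emph{regular} if either $\beta_x,\beta_{xw},\gamma_x$ are rationally independent, or $\beta_{xw}=0$, $\beta_w\ne0$ and $\beta_x,\gamma_x$ are rationally independent. The following result is proved in Appendices~1 and~2.

\begin{theorem}\label{th:one}
If the marginal curves of two regular systems agree on an interval, the systems have the same $\beta_x,\beta_w,\beta_{xw},\gamma_x$ and the same distribution of $U$. If the first has $\beta_{xw}\neq0$, the second need not be assumed regular.
\end{theorem}

The reason is easiest to see when $\beta_{xw}=0$ and $\beta_x>0$. For $x$ sufficiently negative,
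\[
\begin{split}
p(x)={}&\sum_{r\ge1}(-1)^{r-1}E(e^{rU_0})\,e^{r\beta_xx}\\
&+\sum_{r,s\ge1}(-1)^{r+s}(e^{r\beta_w}-1)\,E(e^{rU_0+sU_1})\,e^{(r\beta_x+s\gamma_x)x}.
\end{split}
\]
If $\beta_x/\gamma_x$ is irrational, no two terms have the same exponent. A function of one variable then carries a double array of moments.

Some special cases deserve mention. If $\beta_w=\beta_{xw}=0$, then $W$ leaves no trace in $p$, and the proof shows that such a system never shares its curve with a regular one. If $U$ is constant, the theorem concerns only two regression equations. It then applies equally when $W$ is an omitted confounder of $X$ and $Y$, and the distortion caused by the omission is identified. Finally, $W$ may be read as a binary treatment and $X$ as a covariate. Then \eqref{eq:y}--\eqref{eq:w} is a latent confounder model of the type used for sensitivity analysis by \citet{RosenbaumRubin1983}, and $\beta_w$ is identified without an instrument. The general possibility that data are informative about sensitivity parameters is discussed by \citet{Gustafson2018}.

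If further covariates $C$ are observed, the identification results hold within each stratum $C=c$. The coefficients and the distribution of $U$ may depend on $c$ in any way.

\section{Multiple mediators}

Let $W_1,\dots,W_k$ be binary mediators and put $W_0=Y$. Let $U$ be any random element independent of $X$. A \emph{system} is a set of equations
\begin{equation}\label{eq:sys}
\logit P(W_j=1\mid X=x,W_{j+1},\dots,W_k,U)=a_jx+h_j(W_{j+1},\dots,W_k,U)
\end{equation}
for $j=0,\dots,k$, where the $h_j$ are bounded measurable functions. We call $a=(a_0,\dots,a_k)$ the slopes. The mediators may interact with each other and with $U$ to any order. The system is \emph{additive} if $U=(U_0,\dots,U_k)$ is a bounded random vector and
\begin{equation}\label{eq:add}
h_j=U_j+\sum_{l>j}b_{jl}W_l .
\end{equation}
We set $b_{jl}=0$ for $l\le j$. The DAG of an additive system has an arrow $W_l\to W_j$ when $b_{jl}\ne0$.

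Write $\sigma(t)=e^t/(1+e^t)$ and define, for $t\in\R^{k+1}$,
\begin{equation}\label{eq:F}
F(t)=E\sum_{w\in\{0,1\}^k}\sigma(t_0+h_0)\prod_{j=1}^k\sigma\{(2w_j-1)(t_j+h_j)\},
\end{equation}
where $h_j=h_j(w_{j+1},\dots,w_k,U)$. The \emph{effect surface} is
\[
\psi(x_0,\dots,x_k)=F(a_0x_0,\dots,a_kx_k).
\]
If \eqref{eq:sys} is read as a structural model with independent errors, $\psi$ is the probability of $Y=1$ when the value $x_j$ is sent along the arrow $X\to W_j$ \citep{ShpitserTT2016}. The natural direct and indirect effects of a change from $x^*$ to $x$ \citep{RobinsGreenland1992,Pearl2001}, on any scale, compare $\psi(x,x^*,\dots,x^*)$ with $p(x^*)$ and $p(x)$. The marginal curve is the diagonal, $p(x)=\psi(x,\dots,x)$. A mediator $W_j$ is \emph{active} if $\psi$ depends on $x_j$.

\begin{theorem}\label{th:main}
Consider two systems, possibly with different numbers of mediators, each with rationally independent slopes. Suppose that their marginal curves agree on an interval.
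\begin{enumerate}
\item[(a)] They have the same $a_0$ and the same number of active mediators. After these are renumbered, they have the same $|a_j|$ and the two effect surfaces coincide. Nothing need be assumed about the slopes of the second system if its number of mediators is at most the number of active mediators of the first.
\item[(b)] Suppose also that both systems are additive, that all mediators are ancestors of $Y$, and that the mediators are coded to have $a_j>0$. Then all mediators are active and, after renumbering, the systems have the same DAG, the same coefficients $b_{jl}$ and the same distribution of $U$.
\end{enumerate}
\end{theorem}

The proof is in Appendices~1 and~2. No value of the coefficients $b_{jl}$ and no bounded distribution of $U$ is exceptional, and the order of the mediators need not be known. The restriction to ancestors loses nothing, since the other mediators do not enter $p$. Taking the second system to have no mediators gives a converse to the usual collapsibility conditions: with rationally independent slopes, the marginal logit can be linear only if no mediator is active.

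Part (b) comes from a product formula. For $S\subseteq\{1,\dots,k\}$ and binary values $v=(v_l)_{l\notin S}$, let $F_{S,v}$ be the limit of $F$ as $(2v_l-1)t_l\to\infty$ for every mediator $l\notin S$. This limit fixes $W_l$ at $v_l$. Let $\Phi_{S,v}(\xi)$ be the Fourier transform, with kernel $e^{-i\xi\cdot t}$, of the derivative of $F_{S,v}$ taken once in each remaining argument. We regard $\xi$ as a vector of $\R^{k+1}$ that vanishes outside $S\cup\{0\}$. With $b_l=(b_{0l},\dots,b_{kl})$, we have
\begin{equation}\label{eq:product}
\Phi_{S,v}(\xi)=E(e^{i\xi\cdot U})\prod_{j\in S\cup\{0\}}\frac{\pi\xi_j}{\sinh\pi\xi_j}\;\prod_{l\in S}(e^{i\xi\cdot b_l}-1)\prod_{l\notin S}e^{iv_l\xi\cdot b_l}.
\end{equation}
Confounding contributes one factor. Each mediator contributes another, which involves only the arrows that leave it.

The condition on the slopes is exact, and boundedness cannot be weakened to exponential tails; see Appendix~3.

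\begin{theorem}\label{th:fail}
Fix $k\ge1$, nonzero slopes, and coefficients $b_{jl}$ for which all mediators are ancestors of $Y$. If the slopes are rationally dependent, two finitely supported distributions of $U$ in \eqref{eq:add} give the same law of $(Y,W_1,\dots,W_k)$ given $X=x$, for every $x$, but different effect surfaces. If $U$ may be unbounded with exponential tails, two distributions with this property exist for all nonzero slopes.
\end{theorem}

\section{Estimation}

Suppose that $n$ independent observations are available and that $X$ takes values in a compact interval $I$, on which it has a fixed density bounded away from zero. Without confounding, the problem is a regular parametric one; see Appendix~2.

\begin{proposition}\label{pr:info}
Consider an additive system in which $U$ is a constant vector $u$, the slopes are rationally independent and all mediators are ancestors of $Y$. The Fisher information in $(X,Y)$ for $u$, $a$ and $(b_{jl})_{j<l}$ is nonsingular.
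\end{proposition}

Arbitrary confounding changes the picture. Fix $k\ge1$ and $H>1$. Let $\mathcal M$ be the class of systems \eqref{eq:sys} with $|h_j|\le H$ and $1/H\le|a_j|\le H$ for all $j$, and let $\mathcal M(a)$ be the subclass with slopes $a$. Write $|m|=\sum_j|m_j|$. We call $a$ \emph{Diophantine} if, for every $\theta>0$,
\begin{equation}\label{eq:dio}
\inf_{m\in\Z^{k+1}\setminus\{0\}}|m|^{k+\theta}\,|m\cdot a|>0.
\end{equation}
By the Borel--Cantelli lemma, almost every $a$ is Diophantine.

\begin{theorem}\label{th:rate}
(a) If $a$ is Diophantine and $1/H\le|a_j|\le H$ for all $j$, then
\begin{equation}\label{eq:rate}
\inf_{\hat\psi}\sup_{\mathcal M(a)}E\sup_{I^{k+1}}|\hat\psi-\psi|=\exp\bigl\{-(\log n)^{1/(2k+1)+o(1)}\bigr\}.
\end{equation}
This holds both when the observations are $(X,Y)$ and when they are $(X,W_1,\dots,W_k,Y)$.

(b) There is an estimator that uses only $k$, $H$, $I$ and the observations of $(X,Y)$ and has the following property. At every system in $\mathcal M$ with Diophantine slopes and all mediators active, its error for $\psi$ on $I^{k+1}$ and for $|a_0|,\dots,|a_k|$, minimized over renumberings of the mediators, has expectation at most the right-hand side of \eqref{eq:rate}.
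\end{theorem}

The upper bounds are proved in Appendix~4 and the lower bound in Appendix~5. The bound in (b) is pointwise in the system; recall that the exceptional slopes of Theorem~\ref{th:fail} are dense. For one mediator the rate is $\exp\{-(\log n)^{1/3+o(1)}\}$. For every $k$ it is faster than any power of $1/\log n$ and slower than any power of $1/n$. The logistic form therefore identifies the effects, but very slowly, and recording the mediators does not change the exponent. For almost all slopes, the need for sensitivity analysis in these models comes from this lack of precision, and from doubt about the model itself.

\appendix

\section*{Appendix 1}

Let $\mathcal F_d$ be the set of functions on $\R^d$ of the form
\begin{equation}\label{eq:class}
F(t)=\sum_{S\subseteq\{1,\dots,d\}}\int\prod_{j\in S}\sigma(t_j+u_j)\,\nu_S(du),
\end{equation}
where the $\nu_S$ are finite signed measures on some cube $[-H,H]^d$. Since $\sigma(-t)=1-\sigma(t)$, the function \eqref{eq:F} has this form. The form is preserved when an argument changes sign or is held fixed. Given a curve $x\mapsto F(ax)$, we may therefore remove the arguments with zero slope, then remove those on which $F$ does not depend, and make the remaining slopes positive. We call the resulting pair $(F,a)$ \emph{reduced}.

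When all $t_j<-H$, expansion of each factor gives the absolutely convergent series
\begin{equation}\label{eq:series}
F(t)=\sum_{r\in\Z_{\ge0}^d}c_re^{r\cdot t},\qquad c_r=(-1)^{|r|-|S|}\int e^{r\cdot u}\,\nu_S(du),
\end{equation}
where $S=\{j:r_j>0\}$. Put $\mathcal N=\{r:c_r\ne0\}$.

\begin{lemma}\label{le:support}
If $F\in\mathcal F_d$ depends on every argument, then $\mathcal N$ generates the group $\Z^d$, and the closed convex cone that it generates is $[0,\infty)^d$.
\end{lemma}

\begin{proof}
Fix $j$ and take $r\in\mathcal N$ with $r_j\ge1$, which exists because $F$ is real analytic and depends on $t_j$. Let $r(s)$ be $r$ with $r_j$ replaced by $s$, and let $g(z)=\sum_{s\ge1}c_{r(s)}z^s$. This function is not constant. By \eqref{eq:series} it is the integral of $ze^{u_j}/(1+ze^{u_j})$ against a finite signed measure. It is therefore holomorphic on the Riemann sphere outside the segment $J=[-e^H,-e^{-H}]$. In particular it is bounded at infinity, so it is not a polynomial. Hence $r(s)\in\mathcal N$ for infinitely many $s$, and the closed cone contains the $j$th unit vector.

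Suppose that all these $s$ were congruent to $r_j$ modulo some $q\ge2$. With $\omega=e^{2\pi i/q}$ we would have $g(z)=\omega^{-r_j}g(\omega z)$ near zero, and hence on the connected complement of the disjoint segments $J$ and $\omega^{-1}J$. The right-hand side is holomorphic near $J$. So $g$ would extend to the whole sphere and be constant, a contradiction. The differences of these $s$ thus have greatest common divisor one, and the group contains the $j$th unit vector.
\end{proof}

\begin{lemma}\label{le:lift}
Let $(F,a)$ and $(F',a')$ be reduced pairs with $d$ and $d'$ arguments, such that $F(ax)=F'(a'x)$ on an interval. Suppose that $a$ is rationally independent, and that either $a'$ is rationally independent or $d'\le d$. Then $d=d'$ and, after a permutation of the arguments, $a=a'$ and $F=F'$.
\end{lemma}

\begin{proof}
By analyticity the curves agree on $\R$. For $x$ sufficiently negative,
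\[
\sum_rc_re^{(a\cdot r)x}=\sum_rc'_re^{(a'\cdot r)x}.
\]
Each side has finitely many exponents below any bound. After equal exponents are collected the coefficients must agree, since otherwise the first discrepancy would dominate as $x\to-\infty$.

On the left all exponents are distinct. By Lemma~\ref{le:support}, those with nonzero coefficient generate the group $\Gamma=\sum_j\Z a_j$, of rank $d$. They also belong to $\sum_j\Z a'_j$, so $d'\le d$ forces $a'$ to be rationally independent. In both cases, then, the same argument applies on the right, and $a$ and $a'$ are two bases of $\Gamma$. Thus $d=d'$, and the relation $a\cdot r=a'\cdot Ar$ defines an integer matrix $A$ with determinant $\pm1$ that maps $\mathcal N$ onto $\mathcal N'$.

By Lemma~\ref{le:support}, $A$ maps $[0,\infty)^d$ onto itself, so it permutes the coordinate rays. Being unimodular, it is a permutation matrix. After this permutation $a=a'$ and $c_r=c'_r$ for all $r$, and $F=F'$ by analyticity.
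\end{proof}

\section*{Appendix 2}

\emph{Proof of Theorem~\ref{th:main}.} By Lemma~\ref{le:lift}, once the inactive arguments are removed, the two functions $F$ and their slopes agree up to a permutation and changes of sign. If $|h_0|\le H$, then
\begin{equation}\label{eq:sandwich}
\sigma(t_0-H)\le F(t)\le\sigma(t_0+H).
\end{equation}
So $t_0$ is the only argument along which $F$ tends to $0$ and to $1$, and the direction of these limits fixes its sign. A simultaneous change of sign of $t_j$ and $a_j$ does not affect $\psi$. This proves (a).

For an additive system, since $\sigma'$ is even, the mixed derivative of $F_{S,v}$ is
\[
E\sum_w\;\prod_{l\in S}(2w_l-1)\prod_{j\in S\cup\{0\}}\sigma'\Bigl(t_j+U_j+\sum_lb_{jl}w_l\Bigr),
\]
where $w$ ranges over the binary vectors equal to $v$ outside $S$. We have $\int e^{-i\xi t}\sigma'(t+h)\,dt=e^{i\xi h}\pi\xi/\sinh\pi\xi$. After transformation the sum over $w$ factorizes, which gives \eqref{eq:product}.

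Call $S$ admissible if each of its members has a child in $S\cup\{0\}$. A characteristic function has no zeros near the origin. Hence \eqref{eq:product} shows that $\Phi_{S,v}\not\equiv0$ exactly when $S$ is admissible, so that $F$ determines the admissible sets. Under the assumptions of (b) the full set is admissible. All mediators are therefore active, and by the first paragraph and the coding the two systems have the same $F$ after renumbering.

It remains to recover the parameters from $F$ without using the order of the mediators. Let $S$ be admissible and $l\notin S$. On an open set, the ratio of the transforms with $v_l=1$ and $v_l=0$ equals $e^{i\xi\cdot b_l}$. This determines $b_{jl}$ for all $j\in S\cup\{0\}$. Every nonzero $b_{jl}$ is reached in this way, because the mediators on a directed path from $W_j$ to $Y$ form an admissible set, which excludes $l$ by acyclicity. The coefficients not reached are therefore zero. Finally, for $S=\{1,\dots,k\}$ the factor multiplying $E(e^{i\xi\cdot U})$ in \eqref{eq:product} is now known and is nonzero almost everywhere. This determines the law of $U$.\qed

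\medskip
\emph{Proof of Theorem~\ref{th:one}.} If $\beta_{xw}\ne0$, write $p(x)=F\{\beta_xx,(\beta_x+\beta_{xw})x,\gamma_xx\}$ with
\[
F(t_0,t_1,s)=E\{\sigma(-s-U_1)\sigma(t_0+U_0)+\sigma(s+U_1)\sigma(t_1+U_0+\beta_w)\}.
\]
For a regular system the three slopes are rationally independent. The function $F$ is strictly increasing in $t_0$ and $t_1$, its mixed derivative in $t_0$ and $t_1$ is zero, and
\begin{equation}\label{eq:mixed}
\begin{split}
\partial_s\partial_{t_0}F&=-E\{\sigma'(s+U_1)\sigma'(t_0+U_0)\}<0,\\
\partial_s\partial_{t_1}F&=E\{\sigma'(s+U_1)\sigma'(t_1+U_0+\beta_w)\}>0.
\end{split}
\end{equation}
The reduced pair of a regular system thus has three arguments if $\beta_{xw}\ne0$. It has two if $\beta_{xw}=0$, by Theorem~\ref{th:main}(b). Any system \eqref{eq:y}--\eqref{eq:w} has a reduced pair with at most three arguments, and at most one if $\beta_w=\beta_{xw}=0$. By Lemma~\ref{le:lift}, the two systems in the theorem are therefore regular and of the same kind. If $\beta_{xw}=0$, Theorem~\ref{th:main}(b) applies.

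Otherwise their functions $F$ and slopes agree up to a permutation and changes of sign. The argument $s$ is the only one with a nonzero mixed derivative with both the others, and its sign is fixed by $\gamma_x>0$. Monotonicity fixes the signs of $t_0$ and $t_1$, and the signs in \eqref{eq:mixed} fix their order. So the slopes and $F$ agree. The Fourier transform of the first line of \eqref{eq:mixed} gives the law of $U$, and comparison with the second gives $\beta_w$.\qed

\medskip
\emph{Proof of Proposition~\ref{pr:info}.} Recode the variables so that all slopes are positive. A dot denotes the derivative along a direction annihilated by the information matrix. Then $\dot p=0$ on $I$, and hence on $\R$. By \eqref{eq:series}, for $x$ sufficiently negative,
\[
\sum_r\{x(\dot a\cdot r)c_r+\dot c_r\}e^{(a\cdot r)x}=0.
\]
The first nonzero term would dominate as $x\to-\infty$, so all terms vanish. Lemma~\ref{le:support} gives $\dot a=0$, and also $\dot F=0$. Since $F$ is a finite sum of products of logistic functions, the derivative commutes with the limits, derivatives and transforms that define $\Phi_{S,v}$. Thus $\dot\Phi_{S,v}=0$. For $j<l$, a directed path from $W_j$ to $Y$ avoids $W_l$, and the ratio used above gives $\dot b_{jl}=0$. Formula \eqref{eq:product} for the full set then gives $\dot u=0$.\qed

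\section*{Appendix 3}

Let $\mathcal P_D$ be the space of real polynomials $P(z)=\sum_rP_rz^r$ in $z=(z_0,\dots,z_k)$ with $1\le r_j\le D-1$ for all $j$. Take distinct reals $v_1,\dots,v_D$ and put $Q(y)=\prod_l(1+e^{v_l}y)$. For $1\le s\le D-1$, partial fractions give
\begin{equation}\label{eq:pf}
\frac{y^s}{Q(y)}=\sum_{l=1}^DA_{sl}\frac{e^{v_l}y}{1+e^{v_l}y},\qquad A_{sl}=\frac{(-1)^{s-1}e^{-sv_l}}{\prod_{l'\ne l}(1-e^{v_{l'}-v_l})}.
\end{equation}
Letting $y\to\infty$ shows that $\sum_lA_{sl}=0$. Hence, for $P\in\mathcal P_D$ and $z_j=e^{t_j}$,
\begin{equation}\label{eq:G}
G(t):=\frac{P(z)}{\prod_{j=0}^kQ(z_j)}=\int\prod_{j=0}^k\sigma(t_j+u_j)\,\nu(du),
\end{equation}
where $\nu$ is a signed measure on $\{v_1,\dots,v_D\}^{k+1}$. This measure is \emph{balanced}: it annihilates every function that is constant in some coordinate. Let $\|\nu\|$ be its total variation. For a nonzero balanced $\nu$,
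\begin{equation}\label{eq:mu}
\mu_\pm=(|\nu|\pm\nu)/\|\nu\|
\end{equation}
are probability measures.

\medskip
\emph{Proof of Theorem~\ref{th:fail}.} Let $m\cdot a=0$ for a nonzero integer vector $m$, with positive and negative parts $m^+$ and $m^-$. Put $b(w)=\sum_lw_lb_l$ and
\[
P(z)=z_0\cdots z_k\prod_{w\in\{0,1\}^k}\bigl(z^{m^+}-e^{m\cdot b(w)}z^{m^-}\bigr).
\]
This is a nonzero element of $\mathcal P_D$ for large $D$. Let $U$ have law $\mu_+$ or $\mu_-$. Since $\nu$ is balanced, the two values of $P(Y=y,W=w\mid X=x)$ differ by $\pm2G\{ax+b(w)\}/\|\nu\|$. This is zero, because the factor of $P$ indexed by $w$ vanishes there. As $\mu_+\ne\mu_-$, formula \eqref{eq:product} shows that the two functions $F$ differ, and so do the effect surfaces.

For each $0<\phi<1$ there is a random variable $R_\phi$ with exponential tails such that $E\sigma(t+R_\phi)=\sigma(\phi t)$ for all $t$. Its law is the bridge distribution of \citet{WangLouis2003}. Given any nonzero slopes, choose $\phi_j\in(0,1)$ that make all $\phi_j|a_j|$ equal. Apply the first part to the slopes $\phi_ja_j$ and coefficients $\phi_jb_{jl}$. Then replace $U_j$ by $U_j/\phi_j+R_{\phi_j}$, with the added variables independent of each other and of $(X,U)$. With slopes $a_j$ and coefficients $b_{jl}$, this reproduces the same cell probabilities and effect surfaces.\qed

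\section*{Appendix 4}

We prove the upper bounds in Theorem~\ref{th:rate}. Fix $\theta>0$. The positive constants $c,C$ may depend on $a,k,H,I,\theta$ and the law of $X$, and in part (b) also on the true system.

\emph{The estimator.} Divide $I$ into $\lceil n^{1/4}\rceil$ equal bins and average $Y$ within each. The marginal curves are uniformly Lipschitz. By Hoeffding's inequality, the resulting step function is uniformly within $Cn^{-1/4}$ of $p$ with probability at least $1-C/n$. Choose a system whose curve minimizes the uniform distance to the step function to within $1/n$. The choice is made in $\mathcal M(a)$ for (a) and in $\mathcal M$ for (b), from a countable subfamily with dense curves. Primes refer to the chosen system. As the losses are bounded, we may assume that $f=p-p'$ satisfies $|f|\le Cn^{-1/4}$ on $I$. We change signs of the arguments of $F$ and $F'$ to make all slopes positive, and put $N=\log n$.

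\emph{Continuation.} We use the two-constants theorem \citep{Ransford1995} in the following form. Given a plane domain, an interval in it and a compact subset of it, there is $\kappa>0$ such that every holomorphic function bounded by $1$ on the domain and by $\epsilon\le1$ on the interval is bounded by $\epsilon^\kappa$ on the compact set.

We have $|\sigma(\pm t)|\le1$ if $|\operatorname{Im}t|\le\pi/2$, and $|\sigma(\pm t)|\le2$ if $\operatorname{Re}t\le-1$. So $f$ is holomorphic and bounded by $C$ on
\[
\{|\operatorname{Im}x|<\pi/(2H)\}\cup\{\operatorname{Re}x<-R\},\qquad R=H(H+1).
\]
Let $x_*=-R-1$. The map $\zeta=(x-x_*)/(x-x_*-2)$ sends the half-plane onto the unit disc. The two-constants theorem gives $|f|\le Ce^{-cN}$ for $|\zeta|\le1/2$. The three-circles theorem then gives $|f|\le C|\zeta|^{cN}$ for $1/2\le|\zeta|<1$. At $x=x_*+iy$ we have $|\zeta|^2=y^2/(4+y^2)$, and therefore
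\begin{equation}\label{eq:line}
|f(x_*+iy)|\le C\exp\{-cN/(1+y^2)\}\qquad(y\in\R).
\end{equation}

\emph{Separation of the exponents.} We need a variant of the inequality of \citet{Ingham1936}. There is an absolute constant $K_0$ such that, if the finitely many reals $\lambda_r$ are at least $K_0/T$ apart and $g(y)=\sum_r(d_r+ye_r)e^{i\lambda_ry}$, then
\begin{equation}\label{eq:ingham}
\max_r(|d_r|+T|e_r|)\le C\sup_{|y|\le T}|g(y)|.
\end{equation}
To see this, take a smooth even density $\chi$ supported in $[-1,1]$, and integrate $g(Ts)e^{-i\lambda_rTs}$ against $\chi(s)$ and $s\chi(s)$. The $r$th term contributes $d_r$ and $Te_r\int s^2\chi$, respectively. The Fourier transforms of $\chi$, $s\chi$ and $s^2\chi$ decay at least quadratically. So the other terms contribute at most $C\sum_{j\ge1}(jK_0)^{-2}$ times the maximum in \eqref{eq:ingham}, and are absorbed when $K_0$ is large.

Put $\tilde c_r=c_re^{(a\cdot r)x_*}$ and $\tilde c'_r=c'_re^{(a'\cdot r)x_*}$. By \eqref{eq:series} both are bounded by $Ce^{-|r|}$, and
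\[
f(x_*+iy)=\sum_r\bigl(\tilde c_re^{i(a\cdot r)y}-\tilde c'_re^{i(a'\cdot r)y}\bigr).
\]
Let $\eta=|a-a'|$, $d_r=\tilde c_r-\tilde c'_r$ and $e_r=i\tilde c'_r\,(a-a')\cdot r$. For real $L\ge1$ put $T=KL^{k+\theta}$. By \eqref{eq:dio} we can choose $K\ge1$, independent of $L$, so that the numbers $\lambda_r=a\cdot r$ with $|r|\le L$ are at least $K_0/T$ apart. Discarding the terms with $|r|>L$ costs $Ce^{-L/2}$. Expanding $e^{iy(a'-a)\cdot r}$ to first order costs $C\eta^2T^2$ for $|y|\le T$. Let $L_*=N^{1/(2k+1+2\theta)}$, so that $N/T^2\ge cL$ when $L\le L_*$. Then \eqref{eq:line} and \eqref{eq:ingham} give
\begin{equation}\label{eq:key}
\max_{|r|\le L}(|d_r|+T|e_r|)\le C(e^{-cL}+\eta^2T^2)\qquad(1\le L\le L_*).
\end{equation}

\emph{Unknown slopes.} In (a), $\eta=0$. For (b), we first show that, after renumbering, $\eta\to0$ and $c'_r\to c_r$ for each $r$ as $n\to\infty$, uniformly over the systems with $|f|\le Cn^{-1/4}$ on $I$. The measures in \eqref{eq:class} have bounded total variation on a fixed cube. Any sequence of such systems therefore has a subsequence along which the slopes converge and the measures converge weakly. The limit lies in $\mathcal F_{k+1}$ and has curve $p$. By Lemma~\ref{le:lift} it agrees with $(F,a)$ up to a permutation, which fixes the argument $t_0$ by \eqref{eq:sandwich}. This proves the claim.

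By Lemma~\ref{le:support} there are $k+1$ linearly independent $r$ with $c_r\ne0$. For large $n$ we have $\eta\le C\max|e_r|$ over these $r$. Hence \eqref{eq:key} gives constants $C_1$ and $L_0$ such that
\begin{equation}\label{eq:boot}
\eta T\le C_1(e^{-cL}+\eta^2T^2)\qquad(L_0\le L\le L_*).
\end{equation}
Enlarge $L_0$ so that $4C_1^2e^{-cL_0}<1$. Then \eqref{eq:boot} excludes the value $\eta T=1/(2C_1)$. For large $n$, $\eta T$ is below this value at $L=L_0$, and by continuity it stays below up to $L=L_*$. There \eqref{eq:boot} yields $\eta T\le2C_1e^{-cL_*}$.

\emph{Conclusion.} In both cases, \eqref{eq:key} at $L_*$ and the bound $|d_r|\le Ce^{-|r|}$ give $\eta+\sum_r|d_r|\le Ce^{-cL_*}$. By \eqref{eq:series}, $|\psi-\psi'|\le Ce^{-cL_*}$ on $[x_*-1,x_*]^{k+1}$. In each argument, $\psi-\psi'$ is holomorphic and uniformly bounded on a strip around $\R$. The two-constants theorem, applied to one argument at a time, gives a bound of the same form on $I^{k+1}$. Since $\theta$ is arbitrary, the upper bounds follow.\qed

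\section*{Appendix 5}

We prove the lower bound in Theorem~\ref{th:rate}. By recoding we may assume that all $a_j>0$; put $\alpha=\sum_ja_j$. For a polynomial $P$ let $\|P\|=\sum_r|P_r|$. Say that $P$ has \emph{order} $M$ if $x\mapsto P(e^{a_0x},\dots,e^{a_kx})$ has a zero of multiplicity at least $M$ at $x=0$. Equivalently, $\sum_rP_rq(a\cdot r)=0$ for every univariate polynomial $q$ of degree less than $M$.

Counting dimensions gives a nonzero element of $\mathcal P_L$ of order nearly $L^{k+1}$. We raise the order to nearly $L^{2k+1}$ by adding very small corrections of higher degree.

\begin{lemma}\label{le:step}
Let $2\le d<D$ and $m,M\ge1$ be integers, put $\rho=1+M\sqrt{d/D}$, and suppose that $\lceil4\rho\rceil\le(d-1)^{k+1}$. Let $P\in\mathcal P_d$ have order $m$, and let the real polynomial $R$ have degree at most $D-d$ in each variable. Then there is $S\in\mathcal P_D$ such that $PR-S$ has order $M$ and
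\[
\|S\|\le\|P\|\,\|R\|\exp(C\rho\log d-2m),
\]
where $C$ depends only on $a$.
\end{lemma}

\begin{proof}
Let $q$ be a real polynomial of degree less than $M$ with $|q(a\cdot r)|\le1$ for all $r\in\{1,\dots,D-1\}^{k+1}$. By the Hahn--Banach theorem, it is enough to prove the stated bound for $|\sum_r(PR)_rq(a\cdot r)|$.

Let $A$ be the maximum of $|q|$ on $[0,\alpha D]$, attained at $\lambda_*$. By Bernstein's inequality, a polynomial of degree at most $M$ that is bounded by $1$ on $[-1,1]$ is bounded by $\exp\{M\operatorname{arccosh}(1+\delta)\}\le\exp(M\sqrt{2\delta})$ at complex points within distance $\delta$ of $[-1,1]$. So $|q|\le Ae^{6\rho}$ within distance $9\alpha d$ of $[0,\alpha D]$. By Cauchy's estimate,
\begin{equation}\label{eq:cauchy}
|q^{(\ell)}(\lambda)|/\ell!\le Ae^{6\rho}(9\alpha d)^{-\ell}\qquad(0\le\lambda\le\alpha D,\ \ell\ge0).
\end{equation}

Choose an integer $s\in[0,D-d]$ with $\lambda_*\in[\alpha s,\alpha(s+d)]$. This interval contains the $(d-1)^{k+1}$ points $a\cdot r$ with $s<r_j<s+d$ for all $j$. By \eqref{eq:dio} they are at least $cd^{-k-1}$ apart. Interpolate $q$ at $\ell=\lceil4\rho\rceil$ of them. At $\lambda_*$ the Lagrange interpolant is at most $\ell(Cd^{k+2})^{\ell-1}$ in modulus. By \eqref{eq:cauchy} the remainder is at most $Ae^{6\rho}9^{-\ell}\le A/2$. Hence $A\le\exp(C\rho\log d)$.

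For each monomial $z^{r'}$ of $R$, consider $\sum_rP_rq(a\cdot r'+a\cdot r)$ and expand $q$ about $a\cdot r'$ to degree $m-1$. The Taylor polynomial contributes zero, since $P$ has order $m$. By \eqref{eq:cauchy} the remainder contributes at most $\|P\|Ae^{6\rho}9^{-m}$. Summing over the monomials of $R$ completes the proof.
\end{proof}

\emph{Degrees and orders.} Fix an integer $J\ge1$ and a small $\theta>0$. Define
\[
\delta_0=1,\quad\omega_0=k+1-\theta,\quad\delta_{s+1}=\omega_s-\theta,\quad\omega_{s+1}=\omega_s+\tfrac12(\delta_{s+1}-\delta_s)-\theta .
\]
At $\theta=0$ the solution is $\delta_s=2k+1-2^{1-s}k$ and $\omega_s=2k+1-2^{-s}k$. So both sequences are strictly increasing up to $s=J$ when $\theta$ is small, and $\omega_J$ can be made arbitrarily close to $2k+1$. Moreover $\omega_s-\delta_s/2\le k+1/2$, which gives $\omega_s\le(k+1)\delta_s$.

For large $L$ put $d_s=\lceil L^{\delta_s}\rceil$, $M_s=\lceil L^{\omega_s}\rceil$ and $\rho_s=1+M_{s+1}\sqrt{d_s/d_{s+1}}$. Then $\rho_s=O(L^{\omega_s-\theta})$, so that for $s<J$
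\begin{equation}\label{eq:orders}
\rho_s=o(d_s^{k+1}),\qquad\rho_s\log d_s=o(M_s),\qquad d_{s+1}=o(M_s).
\end{equation}
From now on, constants may depend on $a,I,J,\theta$ but not on $L$.

\emph{Denominators.} Take $J+1$ disjoint closed intervals in $[-1,1]$, numbered from zero. Place $d_s-d_{s-1}$ equally spaced points across interval $s$, where $d_{-1}=0$. Let $Q_s(y)=\prod(1+e^vy)$, the product being over the $d_s$ points $v$ in intervals $0,\dots,s$. In a block of $D$ points, the product of the distances from the $l$th point to the others is at least
\[
(c/D)^{D-1}(l-1)!\,(D-l)!\ge e^{-CD}.
\]
Points in different blocks are at least $c$ apart. The coefficients in \eqref{eq:pf} are therefore at most $e^{Cd_s}$ in modulus. For $Q=Q_s$ and $P\in\mathcal P_{d_s}$, the measure in \eqref{eq:G} thus satisfies
\begin{equation}\label{eq:tv}
\|\nu\|\le e^{Cd_s}\|P\|.
\end{equation}

\emph{Iteration.} Since $(d_0-1)^{k+1}>M_0$, there is $P_0\in\mathcal P_{d_0}$ of order $M_0$ with $\|P_0\|=1$; here and below the subscript denotes the stage. Given $P_s$, apply Lemma~\ref{le:step} with $(d,D,m,M)=(d_s,d_{s+1},M_s,M_{s+1})$ and
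\[
R_s(z)=\prod_{j=0}^kQ_{s+1}(z_j)/Q_s(z_j),\qquad\|R_s\|\le e^{Cd_{s+1}}.
\]
This gives $P_{s+1}=P_sR_s-S_s\in\mathcal P_{d_{s+1}}$, of order $M_{s+1}$. By induction and \eqref{eq:orders}, $\|P_s\|\le e^{Cd_s}$ and $\|S_s\|\le e^{-M_s}$ for large $L$. Let $G_s=P_s/\prod_jQ_s(z_j)$. Then
\[
G_J=G_0-\sum_{s<J}\frac{S_s}{\prod_jQ_{s+1}(z_j)}.
\]
By \eqref{eq:orders} and \eqref{eq:tv}, the sum is represented by a balanced measure of total variation at most $e^{-M_0/2}$. So $|G_J-G_0|\le e^{-M_0/2}$ on $\R^{k+1}$, and $G_J$ is represented as in \eqref{eq:G} by a balanced measure $\nu$ on $[-1,1]^{k+1}$ with $\|\nu\|\le e^{CL}$.

By Cauchy's estimate, the maximum of $|P_0|$ on the unit torus is at least $d_0^{-k-1}$. Bernstein's inequality, applied in each variable, then shows that its maximum on the box $\prod_j\{e^{a_jx}:x\in I\}$ is at least $e^{-CL}$. On this box the denominator of $G_0$ is at most $e^{CL}$. Since $M_0/L\to\infty$, we obtain $\nu\neq0$ and
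\begin{equation}\label{eq:far}
\sup_{I^{k+1}}|G_J(a_0x_0,\dots,a_kx_k)|/\|\nu\|\ge e^{-CL}.
\end{equation}
On the diagonal, $G_J(ax)/\|\nu\|$ is holomorphic and bounded by $1$ in the strip $|\operatorname{Im}x|<\pi/(2H)$. It has a zero of multiplicity at least $M_J$ at the origin. Mapping the strip onto the disc and using the Schwarz lemma gives
\begin{equation}\label{eq:near}
\sup_{x\in I}|G_J(ax)|/\|\nu\|\le e^{-cM_J}.
\end{equation}

\emph{Two systems.} Let $U$ have law $\mu_+$ or $\mu_-$ from \eqref{eq:mu}. Set $h_j=U_j$ for $j\ge1$ and $h_0=U_0W_1\cdots W_k$. Both systems belong to $\mathcal M(a)$. Since $\nu$ is balanced, their probabilities $P(Y=y,W=w\mid X=x)$ agree unless $w=(1,\dots,1)$, in which case they differ by $\pm2G_J(ax)/\|\nu\|$. For the same reason, their functions $F$ differ by $2G_J/\|\nu\|$.

Take $L=(C'\log n)^{1/\omega_J}$ with $C'$ large. By \eqref{eq:near}, the two laws of the whole sample, mediators included, are at total variation distance at most $2ne^{-cM_J}\le1/2$. By \eqref{eq:far}, the effect surfaces differ by at least $2e^{-CL}$ somewhere on $I^{k+1}$. Le Cam's two-point inequality shows that every estimator has risk at least
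\[
c\exp\{-C(\log n)^{1/\omega_J}\}
\]
at one of the two systems. Since $\omega_J$ can be taken arbitrarily close to $2k+1$, the proof is complete.\qed

\end{document}
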